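# Sharp bounds for search from moments and linear sketches

Claude

*Autonomous unpublished manuscript*

**Abstract.** Megow, Stein and Verschae asked how well one can search $n$ ordered keys knowing only the first $k$ moments of the target distribution. They proved that the approximation ratio is $\Omega(\log\frac{n}{k\log n})$ for $k\le cn/\log n$. We determine the ratio over the whole range of $k$. For $k\le n/2$ it is $\log_2\frac nk-\log_2\log_2\frac nk+O(1)$. For $n/2\le k\le n-2$ it is $1+\Theta(1/\log\frac{n}{n-k})$. We also determine the ratio achieved by the best $k$ linear measurements. It is $\Theta(\log n/\log(2+k/\log n))$, with leading constant $1$ when $k/\log n\to\infty$.

## 1. Introduction

### The model

We use the model of [MSV]. Logarithms are to base 2, $n\ge2$, and $[n]=\{0,\dots,n-1\}$. A target $t$ is drawn from a distribution $p$ on $[n]$. A query at $x$ reveals whether $t<x$, $t=x$ or $t>x$. The search ends as soon as $t$ is determined.

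A *strategy* $S$ is thus a binary search tree on $[n]$. Let $D_S(t)$ be the number of nodes on the path from the root to $t$. The number of queries used on $t$ is
$$d_S(t)=D_S(t)-\mathbf 1[t\text{ is a leaf}]\ \ge 1 .$$
Put $\operatorname{cost}_p(S)=\langle p,d_S\rangle$ and $\operatorname{OPT}(p)=\min_S\operatorname{cost}_p(S)$.

A *fibre* of a matrix $A\in\mathbb R^{k\times n}$ is a nonempty set of the form $U=\{p\text{ a distribution}: Ap=y\}$. The best ratio achievable from the sketch $Ap$ is
$$\alpha(A)=\sup_{U}\ \min_S\ \sup_{p\in U}\frac{\operatorname{cost}_p(S)}{\operatorname{OPT}(p)} .$$
Write $\alpha_{n,k}$ for this quantity when $Ap=(\sum_t p_tt^i)_{i=1}^k$ is the vector of the first $k$ moments. Write $\lambda_{n,k}=\inf_{A\in\mathbb R^{k\times n}}\alpha(A)$. The quantity $\alpha_{n,k}$ is nonincreasing in $k$, and $\alpha_{n,n-1}=1$.

### Previous results

The main theorem of [MSV] is the lower bound
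$$\alpha_{n,k}=\Omega\Big(\log\frac{n}{k\log n}\Big)\qquad\text{for }k\le cn/\log n .$$
So a constant ratio needs $\Omega(n/\log n)$ moments.

An upper bound follows by combining two earlier results. Distributions with the same $k$ moments are at earth mover's distance $O(n/k)$ [KV, Proposition 1]. A prediction within earth mover's distance $\eta\ge1$ gives cost at most $4H(p)+8\log\eta+O(1)$, where $H$ is entropy [DIL+]. Together these give $\alpha_{n,k}\le 8\log(n/k)+O(1)$.

For general measurements, [MSV] prove $\lambda_{n,k}=\Omega(\log n/\log k)$ for $k\ge2$. They also show that $O(n^\varepsilon\log^4n)$ measurements give ratio $O(1/\varepsilon)$.

I know of no stronger bounds for these quantities. In the related setting of prefix codes and unrestricted encodings, $O(n^{\varepsilon}\log n)$ bits suffice for ratio $1/\varepsilon$ [GNN].

### New results

All implied constants are absolute.

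**Theorem 1.** For $1\le k\le n/2$,
$$\alpha_{n,k}=\log\frac nk-\log\log\frac nk+O(1).$$

**Theorem 2.** For all sufficiently large $n$ and all $n/2\le k\le n-2$,
$$\alpha_{n,k}=1+\Theta\left(\frac1{\log\frac{n}{n-k}}\right).$$

**Theorem 3.** Let $1\le k<n$ and $\kappa=k/\log n$. Then
$$\lambda_{n,k}=\Theta\Big(\frac{\log n}{\log(2+\kappa)}\Big).$$
Moreover $\lambda_{n,k}=(1+o(1))\log n/\log\kappa$ as $\kappa\to\infty$, uniformly in $n$.

The upper bounds use deterministic strategies. Each lower bound is proved by averaging over finitely many distributions in one fibre, so it also holds for randomized strategies.

The theorems give the following necessary and sufficient conditions as $n\to\infty$.

| Ratio | First $k$ moments | Best $k$ linear measurements |
|---|---|---|
| $o(\log n)$ | $k=n^{1-o(1)}$ | $k=\omega(\log n)$ |
| $O(1)$ | $k=\Omega(n)$ | $k=n^{\Omega(1)}$ |
| $1+o(1)$ | $k=n-o(n)$ | $k=n^{1-o(1)}$ |

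For example, at $k=\lceil n/\log n\rceil$ moments give ratio $(1-o(1))\log\log n$, while the best measurements give $1+o(1)$. At $k=\lceil n^\varepsilon\rceil$, for fixed $0<\varepsilon<1$, the best measurements give $1/\varepsilon+o(1)$.

Apart from textbook facts, the only external result used is the Kashin–Garnaev–Gluskin theorem, in §5.2.

## 2. Preliminaries

The letter $C$ denotes absolute constants that may change from line to line, and $e_t$ is the point mass at $t$.

Any adaptive query procedure that always determines the target yields a strategy that is no more costly on any target: omit the queries whose answers are already known. We may therefore concatenate and interleave strategies freely.

**Median search** [Meh]. Let $w_t\ge0$ be weights with $\sum_t w_t\le W$. Always query a weighted median of the current interval. The subtree rooted at $t$ then has weight at most $W2^{1-D(t)}$, so
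$$d(t)\le 1+\log(W/w_t). \tag{1}$$
Together with the ternary Kraft inequality $\sum_t3^{-d_S(t)}\le1$, this gives
$$\max\{1,H(p)/2\}\le\operatorname{OPT}(p)\le H(p)+1. \tag{2}$$

**Counting.** In any strategy, at most $2^{h+1}$ targets have $d(t)\le h$. Suppose $\|p\|_\infty\le\eta$, and let $J=\lfloor\log(1/\eta)\rfloor$. Then $\langle p,d\rangle\ge\sum_{h=0}^{J-1}(1-\eta2^{h+1})\ge J-2$. Hence
$$\operatorname{OPT}(p)\ge\log(1/\|p\|_\infty)-3. \tag{3}$$

Next put $r_t=2^{-d(t)-1}d(t)^{-2}$. Then $\sum_{t:d(t)=j}r_t\le j^{-2}$ and $p_t\log(r_t/p_t)\le r_t$. So for every integer $h\ge0$,
$$\sum_{t:d(t)>h}p_t\log\frac1{p_t}\le\sum_{t:d(t)>h}p_t\big(d(t)+1+2\log d(t)\big)+\sum_{j>h}j^{-2}. \tag{4}$$
Taking $h=0$ and using Jensen's inequality gives
$$H(p)\le\operatorname{OPT}(p)+2\log\operatorname{OPT}(p)+3. \tag{5}$$

**Chebyshev kernels.** For odd $j$, the function $\sin(j\arcsin x)$ is an odd polynomial of degree $j$. Given an integer $m\ge0$, let $j$ be the largest odd integer at most $m+1$, and put
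$$\phi_m(x)=\frac{\sin(j\arcsin x)}{jx}.$$
This polynomial has degree at most $m$, and $\phi_m(0)=1$. Since $|\sin j\theta|\le j|\sin\theta|$ and $j\ge(m+1)/2$,
$$|\phi_m(x)|\le\min\Big\{1,\frac{2}{(m+1)|x|}\Big\}\qquad(|x|\le1). \tag{6}$$
The polynomial $K_m(x)=\phi_{\lfloor m/2\rfloor}(x/n)^2$ also has degree at most $m$, and $K_m(0)=1$. With $a=4n/(m+1)$, it satisfies
$$0\le K_m(x)\le\min\{1,a^2/x^2\}\qquad(|x|\le n). \tag{7}$$

## 3. At most $n/2$ moments: proof of Theorem 1

Throughout this section $L=\log(n/k)$.

### 3.1 Lower bound

As in [MSV], we construct distributions with different peaks and use signed corrections to equalize their moments. The new feature is that all corrections live on one sparse grid and are dominated by one distribution of bounded entropy. One small background then serves all peaks, and this background can be searched in $O(1)$ expected queries.

**Lemma 4.** For $0\le u\le1/2$ there are reals $a_j(u)$, $|j|\le k$, with $|a_j(u)|\le 27u/(1+j^2)$, such that every polynomial $f$ of degree at most $k$ satisfies
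$$f(u)-f(0)=\sum_{|j|\le k}a_j(u)f(j).$$

*Proof.* Let $g(x)=\phi_k\big(\frac{x-u}{k+1}\big)$. Then $g(u)=1$, and (6) gives $|g(j)|\le2/|j-u|$ for $0<|j|\le k$.

The product $fg$ has degree at most $2k$. Lagrange interpolation at $-k,\dots,k$, with basis polynomials $\ell_j$, gives
$$f(u)=\sum_{|j|\le k}\ell_j(u)g(j)f(j).$$
For $j\ne0$,
$$|\ell_j(u)|=\frac{u\prod_{i=1}^k(i^2-u^2)}{|j-u|\,(k+j)!\,(k-j)!}\le\frac{u}{|j-u|},$$
because $(k+j)!\,(k-j)!\ge(k!)^2$.

Put $a_j(u)=\ell_j(u)g(j)-\mathbf 1[j=0]$. For $j\neq0$ we get $|a_j(u)|\le 2u/(j-u)^2\le8u/j^2$. Taking $f=1$ shows $\sum_ja_j(u)=0$, so $|a_0(u)|\le8u\pi^2/3\le27u$. ∎

Since $\alpha_{n,k}\ge1$, we may assume that $L$ exceeds a large constant. Put
$$h=\Big\lfloor\frac{n-1}{2k}\Big\rfloor\ge\frac n{4k},\qquad x_j=(k+j)h\in[n]\quad(|j|\le k).$$
Let $\nu$ be the distribution on $\{-k,\dots,k\}$ with $\nu_j$ proportional to $1/(1+j^2)$. The normalizing sum lies in $[1,4]$. Hence $H(\nu)\le C$ and $|a_j(u)|\le108u\nu_j$.

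Let $\gamma=1/L$ and $R=\lfloor\gamma h/108\rfloor$. For $i=0,\dots,R$ define
$$p^{(i)}=(1-\gamma)e_{x_0+i}+\sum_{|j|\le k}\big(\gamma\nu_j-(1-\gamma)a_j(i/h)\big)e_{x_j}.$$
The $j$th coefficient in the sum lies in $[0,2\gamma\nu_j]$.

For a polynomial $F$ of degree at most $k$, apply Lemma 4 to $f(x)=F(x_0+hx)$. This gives
$$\sum_tp^{(i)}_tF(t)=(1-\gamma)F(x_0)+\gamma\sum_j\nu_jF(x_j).$$
The right side is independent of $i$ and equals $1$ for $F=1$. So the $p^{(i)}$ are distributions with the same first $k$ moments.

Knowing $i$, one can query $x_0+i$ and then run median search with weight $\nu_j$ at $x_j$. Thus
$$\operatorname{OPT}(p^{(i)})\le1+2\gamma(1+H(\nu))\le1+C/L.$$

On the other hand, apply (3) to the uniform distribution on the $R+1\ge2^L/(432L)$ peaks. Every strategy $S$ satisfies
$$\frac1{R+1}\sum_{i=0}^R\operatorname{cost}_{p^{(i)}}(S)\ge(1-\gamma)\big(\log(R+1)-3\big)\ge(1-1/L)(L-\log L-12).$$
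Dividing by $1+C/L$ gives $\alpha_{n,k}\ge L-\log L-O(1)$. ∎

### 3.2 Upper bound

We first dominate an entire fibre by one vector of small total mass. This is the envelope idea from universal coding [Sht].

**Lemma 5.** Let $1\le k\le n$, and let $U$ be a fibre of the first $k$ moments. There is $q\in\mathbb R^{[n]}$ with $q\ge p$ for all $p\in U$ and $\sum_tq_t\le17n/k$. Consequently $\alpha_{n,k}\le L+8$.

*Proof.* Put $q_t=\sum_sp_sK_k(s-t)$. This is the same for all $p\in U$, because $\deg K_k\le k$. It is at least $p_t$ by (7) and $K_k(0)=1$. Also by (7), for every $s\in[n]$,
$$\sum_{t\in[n]}K_k(s-t)\le1+2\int_0^\infty\min\{1,a^2/x^2\}\,dx=1+4a\le17n/k.$$
Median search with weights $q$ has cost at most $H(p)+L+6$ on each $p\in U$. Now use (2). ∎

To gain the term $-\log L$, we show that the moments locate a high peak accurately. Define
$$\gamma(p)=1-\max_{m\in[n]}p(\{m-1,m,m+1\}),$$
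and let $m(p)$ be a maximizer. A target identified by one query is within distance 1 of that query. Therefore
$$\operatorname{OPT}(p)\ge1+\gamma(p). \tag{8}$$

**Lemma 6.** Let $k\le n/100$. If $p,p'$ have the same first $k$ moments and $\gamma(p),\gamma(p')\le\gamma\le1/100$, then
$$|m(p)-m(p')|\le40\gamma n/k+20.$$

*Proof.* Write $m=m(p)$, $m'=m(p')$ and $\Delta=|m-m'|$, and assume $\Delta\ge1$. Let $j$ be the largest odd integer at most $\min\{k,n/\Delta\}$. It is at least one third of this minimum.

The polynomial
$$F(t)=\sin\Big(j\arcsin\frac{t-m}{2n}\Big)$$
has degree at most $k$. On $[0,n-1]$ it satisfies $|F|\le1$ and $|F'|\le k/n$. So $\langle p,F\rangle$ is within $2\gamma+k/n$ of $F(m)=0$, and $\langle p',F\rangle$ is within $2\gamma+k/n$ of $F(m')$. These expectations are equal, so $|F(m')|\le4\gamma+2k/n$.

The angle $j\arcsin(\Delta/(2n))$ lies in $[j\Delta/(2n),\pi/2]$. Hence
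$$|F(m')|\ge\frac{j\Delta}{\pi n}\ge\frac1{10}\min\{1,k\Delta/n\}.$$
Thus $\min\{1,k\Delta/n\}\le40\gamma+20k/n<1$, and the claim follows. ∎

By Lemma 5 we may assume $L\ge16$. Fix a fibre $U$. Choose $\pi\in U$ minimizing $\gamma(\pi)$, and put
$$c=m(\pi),\qquad r=\frac n{kL}\ge1,\qquad \Lambda=\log r=L-\log L.$$
Let $S$ be median search with weights
$$w_t=\frac{k}{17n}q_t+\frac{r}{(r+|t-c|)^2}.$$
Their sum is at most $1+(1/r+2)\le4$. By (1), for all $p\in U$ and all $t$,
$$d_S(t)\le L+8+\log(1/p_t), \tag{9}$$
$$d_S(t)\le\Lambda+3+2\log(1+|t-c|/r). \tag{10}$$

Fix $p\in U$ and let $\gamma=\gamma(p)$. If $\gamma>1/100$, then (9), (8) and (2) bound the ratio by $L/1.01+10\le\Lambda+O(1)$.

Suppose $\gamma\le1/100$. By Lemma 6, every $t$ with $|t-m(p)|\le1$ has $|t-c|/r\le40\gamma L+21$. For these $t$, (10) gives
$$d_S(t)\le\Lambda+3+2\log(22+40\gamma L)\le\Lambda+\gamma L/2+C.$$
The other targets have total mass $\gamma$, and we use (9) for them. Since $L/2+\log L\le\Lambda$ for $L\ge16$,
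$$\operatorname{cost}_p(S)\le\Lambda+\gamma(L/2+\log L)+H(p)+C\le(1+\gamma)\Lambda+H(p)+C.$$
By (8) and (2), this is at most $(\Lambda+O(1))\operatorname{OPT}(p)$. Theorem 1 follows. ∎

## 4. At least $n/2$ moments: proof of Theorem 2

Put $\beta=(n-k)/n$ and $M=\log(1/\beta)\ge1$. Two distributions have the same first $k$ moments exactly when their difference lies in
$$\mathcal K=\Big\{v\in\mathbb R^{[n]}:\sum_tv_tt^i=0\text{ for }0\le i\le k\Big\}.$$
Extend vectors by zero to $\mathbb Z$, and define $(\sigma v)_t=v_t+v_{t+1}$ for $t\in\mathbb Z$.

We show that vectors in $\mathcal K$ nearly alternate, in the sense that $\sigma v$ is small. We then show that the depth function of a search tree has small inner product with such vectors.

### 4.1 Vectors with vanishing moments nearly alternate

**Lemma 7.** There is an absolute constant $C_0$ such that the following holds with $\delta=C_0\beta^{1/10}$. There is a matrix $G=(G_{ts})_{t\in\mathbb Z,\,s\in[n]}$ with $Gv=\sigma v$ for all $v\in\mathcal K$, and
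$$\sum_t|G_{ts}|\log(2+|t-s|)\le\delta\qquad\text{for all }s\in[n].$$
In particular,
$$\|v\|_\infty\le\|\sigma v\|_1\le\delta\|v\|_1\qquad(v\in\mathcal K). \tag{11}$$

*Proof.* Let $\tau=\pi\sqrt{2\beta}$. We may assume $\tau\le1/4$, since otherwise $G=\sigma$ works for large $C_0$.

*Step 1: a spectral description of $\mathcal K$.* We use the classical difference operator of the discrete Chebyshev polynomials. Put $c_t=(t+1)(n-1-t)$ and
$$(\mathcal Lf)(t)=c_t\big(f(t)-f(t+1)\big)+c_{t-1}\big(f(t)-f(t-1)\big).$$
Since $c_{-1}=c_{n-1}=0$, this defines a symmetric tridiagonal matrix on $\mathbb R^{[n]}$. Its quadratic form is $\sum_{t=0}^{n-2}c_t(f(t)-f(t+1))^2$.

The operator maps $t^j$ to $j(j+1)t^j$ plus terms of lower degree. By symmetry, the orthogonal polynomials $P_0,\dots,P_{n-1}$ for counting measure on $[n]$ are therefore eigenvectors, with eigenvalues $j(j+1)$. The space $\mathcal K$ is spanned by the $P_j$ with $j>k$.

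So $B=I-\mathcal L/n^2$ has spectrum in $[0,1]$, and its eigenvalues on $\mathcal K$ are at most $1-k^2/n^2\le2\beta$. Since $c_t\le n^2/4$, every $x\in\mathbb R^{[n]}$ satisfies
$$\|\sigma x\|_2^2=4\|x\|_2^2-\sum_{t\in\mathbb Z}(x_t-x_{t+1})^2\le4\langle x,Bx\rangle. \tag{12}$$

Write each eigenvalue of $B$ as $\sin^2(\theta/2)$ with $\theta\in[0,\pi]$. The corresponding eigenvalue of $X=I-2B$ is $\cos\theta$. On $\mathcal K$ we have $\theta\le\tau$.

*Step 2: a localized cutoff.* We use the standard method for bounding entries of functions of banded matrices; compare [DMS]. Fix a smooth even function $\psi:\mathbb R\to[0,1]$ that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Expand
$$\psi(\theta/\tau)=\sum_{j\ge0}b_j\cos j\theta\qquad(|\theta|\le\pi).$$
Five integrations by parts give $|b_j|\le C\tau^{-4}j^{-5}$ for $j\ge1$.

Let $T_j$ be the Chebyshev polynomial with $T_j(\cos\theta)=\cos j\theta$. Put
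$$\Phi=\sum_{j\ge0}b_jT_j(X),\qquad G=\sigma\Phi.$$
The matrix $\Phi$ multiplies an eigenvector with parameter $\theta$ by $\psi(\theta/\tau)$. So it is the identity on $\mathcal K$, and $G=\sigma$ there.

Each $T_j(X)$ has operator norm at most 1, and its $(t,s)$ entry vanishes when $|t-s|>j$. Hence $|\Phi_{ts}|\le\sum_{j\ge|t-s|}|b_j|$, and so
$$|G_{ts}|\le C(\tau|t-s|)^{-4}\qquad(|t-s|\ge2).$$
Also, (12) gives
$$\|Ge_s\|_2^2\le4\max_\theta\psi(\theta/\tau)^2\sin^2(\theta/2)\le4\tau^2.$$

Split the required sum at $|t-s|=R:=\tau^{-3/2}$, and use Cauchy–Schwarz on the near part:
$$\sum_t|G_{ts}|\log(2+|t-s|)\le C\big(\tau R^{1/2}+\tau^{-4}R^{-3}\big)\log R\le C\tau^{1/4}\log\frac1\tau\le C_0\beta^{1/10}.$$

The second inequality in (11) follows because $\log(2+|t-s|)\ge1$. The first follows by telescoping $|v_t|-|v_{t+1}|\le|(\sigma v)_t|$. ∎

### 4.2 An inequality for search trees

**Lemma 8.** For every strategy $S$ and every $v\in\mathbb R^{[n]}$,
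$$|\langle v,d_S\rangle|\le3\|v\|_1+2\sum_{t\in[n]}|(\sigma v)_t|\,d_S(t).$$

*Proof.* Write $D=D_S=\ell+r$. Here $\ell(t)$ counts the keys at most $t$ on the path from the root to $t$, and $r(t)$ counts those greater than $t$. Set all three functions to zero at $-1$.

The keys in a subtree form an interval. So an ancestor of $t$ with key less than $t$ lies on the path to $t-1$. Likewise, an ancestor of $t-1$ with key greater than $t$ lies on the path to $t$. Hence, for $t\in[n]$,
$$\ell(t)-\ell(t-1)\le1,\qquad r(t-1)-r(t)\le1.$$
Since $|x|\le2-x$ for $x\le1$, the function $g=r-\ell$ satisfies
$$|D(t)-D(t-1)|\le4+g(t)-g(t-1),\qquad |g|\le D.$$

Let $Q=\sum_{t\in[n]}|(\sigma v)_t|D(t)$. Summing by parts, with all sums over $[n]$,
$$\sum_t|v_t|\,|D(t)-D(t-1)|\le4\|v\|_1+\sum_t(|v_t|-|v_{t+1}|)g(t)\le4\|v\|_1+Q.$$
Moreover,
$$2\langle v,D\rangle=\sum_t(\sigma v)_tD(t)+\sum_tv_t\big(D(t)-D(t-1)\big).$$
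Therefore $|\langle v,D\rangle|\le2\|v\|_1+Q$. Finally use $|D-d_S|\le1$ and $D\le2d_S$. ∎

### 4.3 Upper bound

Lemma 5 gives $\alpha_{n,k}\le9$, so we may assume that $M$ exceeds a large constant. Fix a fibre $U$, and let $q$ be given by Lemma 5, so that $\sum_tq_t\le34$. Put
$$w_t=\max_{s\in[n]}\frac{q_s}{(1+|t-s|)^2},\qquad f(t)=1+\log\frac{128}{w_t}.$$
We have $\sum_tw_t\le128$. So $f\ge1$, and (1) gives a strategy $S_0$ with $d_{S_0}\le f$.

Also $w_t\ge w_s(1+|t-s|)^{-2}$, and $w\ge p$ for all $p\in U$. Consequently
$$f(t)\le3f(s)\log(2+|t-s|),\qquad\langle p,f\rangle\le H(p)+8\le10\operatorname{OPT}(p)\quad(p\in U). \tag{13}$$

Let $m=\lceil M\rceil$. For $\pi\in U$, define $S_\pi$ by interleaving an optimal strategy for $\pi$ with $S_0$. It makes $m$ queries of the former, then one query of the latter, and repeats until either finishes. Then
$$\operatorname{cost}_\pi(S_\pi)\le(1+1/m)\operatorname{OPT}(\pi),\qquad d_{S_\pi}\le(m+1)f.$$

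Let $p\in U$ and $v=p-\pi\in\mathcal K$. We bound the two terms of Lemma 8 for $S_\pi$. By Lemma 7, (13) and $|v|\le p+\pi$,
$$\begin{aligned}\sum_{t\in[n]}|(\sigma v)_t|\,d_{S_\pi}(t)&\le(m+1)\sum_{s}|v_s|\sum_{t\in[n]}|G_{ts}|f(t)\\&\le3(m+1)\delta\sum_s|v_s|f(s)\\&\le30(m+1)\delta\,\big(\operatorname{OPT}(p)+\operatorname{OPT}(\pi)\big).\end{aligned}$$

For the other term, suppose $v\ne0$ and let $v^+$ be its positive part. By (11), $2v^+/\|v\|_1$ is a distribution with atoms at most $2\delta$. Since $p\ge v^+$, (3) gives
$$\operatorname{OPT}(p)\ge\frac{\|v\|_1}2\Big(\log\frac1{2\delta}-3\Big)\ge\frac{M}{40}\|v\|_1 .$$

Now $\operatorname{cost}_p(S_\pi)=\operatorname{cost}_\pi(S_\pi)+\langle v,d_{S_\pi}\rangle$ and $\delta=C_02^{-M/10}$. So there is $\eta=O(1/M)$ such that, for all $p,\pi\in U$,
$$\operatorname{cost}_p(S_\pi)\le\operatorname{OPT}(\pi)+\eta\big(\operatorname{OPT}(p)+\operatorname{OPT}(\pi)\big). \tag{14}$$
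Exchanging $p$ and $\pi$ gives $\operatorname{OPT}(\pi)\le\frac{1+\eta}{1-\eta}\operatorname{OPT}(p)$. Substituting this into (14) shows that, for any choice of $\pi\in U$, the strategy $S_\pi$ has ratio $1+O(1/M)$ on all of $U$. ∎

### 4.4 Lower bound

First assume $M\ge M_0$, where the constant $M_0\ge1$ is large enough to ensure $\delta\le1/24$.

**Two distributions with small optimum.** Let $c=\lfloor(n-1)/2\rfloor$. Let $v$ be the positive multiple of
$$t\mapsto(-1)^t\binom{n-1}{t}K_{n-k-2}(t-c)$$
with $\|v\|_1=2$. The $(n-1)$st finite difference annihilates polynomials of degree at most $n-2$, so $v\in\mathcal K$.

The positive and negative parts $p=v^+$ and $p'=v^-$ are therefore distributions in one fibre. They are supported on even and odd keys respectively. Put $u=|v|=p+p'$.

The binomial coefficient is largest at $c$, and $u_c\le1$. Also $4n/(n-k-1)\le a:=8/\beta$. So (7) gives $u_t\le a^2/(t-c)^2$ for $t\ne c$.

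Median search with weights $(1+|t-c|)^{-2}$ has $d(t)\le3+2\log(1+|t-c|)$. Targets with $|t-c|\le a^4$ contribute $O(M)$ to $\langle u,d\rangle$. The others contribute $O\big(a^2\sum_{j>a^4}j^{-2}\log j\big)=O(1)$. Hence
$$\operatorname{OPT}(p)+\operatorname{OPT}(p')=O(M). \tag{15}$$

**Knowing the parity saves a constant.** Fix a strategy $S$, and write $D=D_S$ and $d=d_S$. In this argument set $D(-1)=D(n)=\infty$. Recall that, of two adjacent keys, one is always an ancestor of the other.

Fix $\xi\in\{-1,1\}$, and partition $\mathbb Z$ into the pairs $\{x,x+\xi\}$ with $x$ even. Walk down $S$ as follows. At node $z$, query the even member of the pair containing $z$. Stop on equality, and otherwise move left or right according to the answer. If the required child is missing, finish by ordinary binary search.

Suppose the target $t$ is even and $z\notin\{t,t+\xi\}$. The queried point $x$ satisfies $|x-t|\ge2$ and $|x-z|\le1$, so $x$ and $z$ lie on the same side of $t$. The walk therefore follows the path to $t$ until it meets $t$ or $t+\xi$. It uses at most $\min\{D(t),D(t+\xi)\}$ queries.

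The same construction works for odd targets. Averaging over $\xi$ gives
$$\operatorname{cost}_p(S)+\operatorname{cost}_{p'}(S)-\operatorname{OPT}(p)-\operatorname{OPT}(p')\ge\sum_tu_t\,\omega(t), \tag{16}$$
where
$$\omega(t)=d(t)-\tfrac12\sum_{\xi=\pm1}\min\{D(t),D(t+\xi)\}.$$

At the two endpoints, $\omega(t)\ge-1$. For $0<t<n-1$ there are two cases.

- If $t$ is not a leaf, then $d(t)=D(t)$. So $\omega(t)\ge0$, and $\omega(t)\ge1/2$ if $t-1$ or $t+1$ has smaller depth than $t$.
- If $t$ is a leaf, then $t-1$ and $t+1$ are distinct proper ancestors of $t$. Their average depth is at most $D(t)-3/2$, so $\omega(t)\ge1/2$.

Adjacent keys have different depths, so $\omega(t)+\omega(t+1)\ge1/2$ for $1\le t\le n-3$. Using $\min\{u_t,u_{t+1}\}\ge u_t-|(\sigma v)_t|$ and (11),
$$\sum_tu_t\,\omega(t)\ge\frac14\sum_{t=1}^{n-3}\min\{u_t,u_{t+1}\}-u_0-u_{n-1}\ge\frac{2-8\delta}4-4\delta\ge\frac14.$$
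By (15) and (16), $S$ has ratio $1+\Omega(1/M)$ on $p$ or on $p'$.

**The remaining range.** Suppose $M<M_0$ and $n\ge2^{M_0+1}$. Put $k'=n-\lfloor2^{-M_0}n\rfloor$. Then $k\le k'\le n-2$ and $M_0\le\log\frac n{n-k'}\le M_0+1$. So $\alpha_{n,k}\ge\alpha_{n,k'}\ge1+\Omega(1)$. Theorem 2 follows. ∎

## 5. The best linear measurements: proof of Theorem 3

### 5.1 Lower bound

We adapt the volume arguments used for lower bounds in sparse recovery [DIPW, FPRU]. In place of a norm ball we use the set of low-entropy distributions, which contains many homothetic copies of itself.

**Lemma 9.** Let $A\in\mathbb R^{k\times n}$, let $s\ge1$ be an integer, and let $0<\gamma\le1/2$. There is a distribution $\bar p$ with
$$H(\bar p)\ge\log n-\frac ks\log\frac1\gamma\qquad\text{and}\qquad\alpha(A)\ge\frac{(1-\gamma)\operatorname{OPT}(\bar p)}{\log s+3}.$$

*Proof.* Let $\mathcal P$ be the set of distributions with entropy at most $\log s+2$, and let $E=A\mathcal P$. The set $\mathcal P$ is compact and has nonempty interior in the hyperplane $\sum_tp_t=1$. So $E$ has positive finite volume in the image of this hyperplane, which is an affine space of dimension $r\le k$. If $r=0$, volume means counting measure.

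For $x\in[n]^s$ let $z_x=\frac1s\sum_{i=1}^se_{x_i}$. For every $p\in\mathcal P$,
$$H\big((1-\gamma)z_x+\gamma p\big)\le1+(1-\gamma)\log s+\gamma(\log s+2)\le\log s+2.$$
So each of the $n^s$ sets $E_x=(1-\gamma)Az_x+\gamma E$ lies in $E$. Each has volume $\gamma^r\operatorname{vol}(E)\ge\gamma^k\operatorname{vol}(E)$. Hence there is $y\in E$ for which $\mathcal X=\{x:y\in E_x\}$ has size at least $\gamma^kn^s$.

For each $x\in\mathcal X$ we obtain $p^x\in\mathcal P$ with $Ap^x=y$ and $p^x\ge(1-\gamma)z_x$. By (2), $\operatorname{OPT}(p^x)\le\log s+3$.

Let $X$ be uniform on $\mathcal X$, and let $\bar p=\mathbb E z_X$. Concavity and subadditivity of entropy give
$$H(\bar p)\ge\frac1s\sum_{i=1}^sH(X_i)\ge\frac1s\log|\mathcal X|\ge\log n-\frac ks\log\frac1\gamma.$$
Finally, every strategy $S$ satisfies $\mathbb E\operatorname{cost}_{p^X}(S)\ge(1-\gamma)\operatorname{cost}_{\bar p}(S)\ge(1-\gamma)\operatorname{OPT}(\bar p)$. ∎

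Take $\gamma=1/2$ and $s=\lceil2\kappa\rceil$. Then $H(\bar p)\ge\frac12\log n$, and (2) gives $\alpha(A)=\Omega(\log n/\log(2+\kappa))$.

When $\kappa\to\infty$, also $n\ge\kappa\to\infty$. Take $\gamma=1/\kappa$ and $s=\lceil\kappa\log^2\kappa\rceil$. Then $H(\bar p)\ge(1-1/\log\kappa)\log n$, so (5) gives $\operatorname{OPT}(\bar p)\ge(1-o(1))\log n$. Hence $\alpha(A)\ge(1-o(1))\log n/\log\kappa$.

### 5.2 Upper bound

For bounded $\kappa$, ordinary binary search gives the required ratio $O(\log n)$. So let $\kappa\to\infty$, and put $\rho=\log n/\log\kappa\ge1$. Every $o(\cdot)$ below is uniform in $n$ and in the distributions.

We use the following theorem of Kashin [Kas] and Garnaev and Gluskin [GG]. It is the case $p=1$, $q=2$ of [FPRU, Theorem 1.1].

> For $1\le k<n$ there is $A\in\mathbb R^{k\times n}$ such that $\|v\|_2\le C\sqrt{\ln(en/k)/k}\;\|v\|_1$ for all $v\in\ker A$.

Fix such an $A$, a fibre $U$, and any $\pi\in U$. Then
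$$\|p-\pi\|_2^2\le C/\kappa\qquad(p\in U). \tag{17}$$

**A fallback strategy.** Let $S_0$ be median search with weights $\pi_t+1/n$. Then
$$d_{S_0}(t)\le g(t):=2-\log(\pi_t+1/n),\qquad 1\le g(t)\le2+\log n.$$
Put $\theta=(\log^2\kappa)/\kappa$ and $\rho'=\log n/\log(1/\theta)$. We have $1\le\rho'=(1+o(1))\rho$.

For $p\in U$ let $\mathcal B=\{t:p_t\ge\theta,\ \pi_t<p_t/2\}$. By (17),
$$p(\mathcal B)\le\theta^{-1}\sum_{t\in\mathcal B}p_t^2\le4\theta^{-1}\|p-\pi\|_2^2=O(1/\log^2\kappa).$$
Outside $\mathcal B$, either $\pi_t\ge p_t/2$ or $p_t<\theta$. Therefore
$$\sum_{t\in\mathcal B}p_tg(t)=o(\rho),\qquad g(t)\le3+\rho'\log(1/p_t)\quad(t\notin\mathcal B). \tag{18}$$

**The strategy.** Let $J=\lfloor\frac12\log\kappa\rfloor$. Consider pairs $(S,h)$, where $S$ is a strategy and $h$ is an integer in $[\sqrt J,J]$. The associated procedure follows $S$ for at most $h$ queries and then, if necessary, runs $S_0$. Its cost on $t$ is at most
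$$c_{S,h}(t)=\begin{cases}d_S(t)&\text{if }d_S(t)\le h,\\ h+g(t)&\text{otherwise.}\end{cases}$$
We use a pair $(S^*,h^*)$ minimizing $\langle\pi,c_{S,h}\rangle$. This choice does not depend on $p$.

The vector $c_{S,h}-g-h\mathbf 1$ has at most $2^{J+1}\le2\sqrt\kappa$ nonzero entries, each of size $O(\log n)$. Since $\langle p-\pi,\mathbf 1\rangle=0$, Cauchy–Schwarz and (17) give
$$|\langle p-\pi,\,c_{S,h}-g\rangle|=O(\kappa^{-1/4}\log n)=o(\rho).$$
Apply this to $(S^*,h^*)$ and to an arbitrary pair $(S,h)$, and subtract. The term in $g$ cancels, and minimality gives
$$\langle p,c_{S^*,h^*}\rangle\le\langle p,c_{S,h}\rangle+o(\rho). \tag{19}$$

**Comparison with the optimum.** Fix $p\in U$. Let $S$ be optimal for $p$, and write $d=d_S$ and $\mu_h=p(\{t:d(t)>h\})$. We have
$$\sum_{h\ge0}\mu_h=\operatorname{OPT}(p),\qquad\sum_{\sqrt J\le h\le J}\frac1h\to\infty.$$
So some integer $h\in[\sqrt J,J]$ satisfies $h\mu_h=o(1)\operatorname{OPT}(p)$.

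Since $h\to\infty$, (4) gives
$$\sum_{d(t)>h}p_t\log\frac1{p_t}\le(1+o(1))\sum_{d(t)>h}p_td(t)+o(1).$$
Using (18), $\rho\ge1$ and $\operatorname{OPT}(p)\ge1$, we obtain
$$\begin{aligned}\langle p,c_{S,h}\rangle&\le\sum_{d(t)\le h}p_td(t)+(h+3)\mu_h+\rho'\sum_{d(t)>h}p_t\log\frac1{p_t}+o(\rho)\\&\le(1+o(1))\,\rho\operatorname{OPT}(p).\end{aligned}$$
With (19), this proves $\alpha(A)\le(1+o(1))\rho$. Theorem 3 follows. ∎

## References

[DIL+] M. Dinitz, S. Im, T. Lavastida, B. Moseley, A. Niaparast, S. Vassilvitskii. Binary search with distributional predictions. arXiv:2411.16030, 2024.

[DIPW] K. Do Ba, P. Indyk, E. Price, D. P. Woodruff. Lower bounds for sparse recovery. SODA 2010.

[DMS] S. Demko, W. F. Moss, P. W. Smith. Decay rates for inverses of band matrices. *Math. Comp.* 43 (1984).

[FPRU] S. Foucart, A. Pajor, H. Rauhut, T. Ullrich. The Gelfand widths of $\ell_p$-balls for $0<p\le1$. *J. Complexity* 26 (2010). arXiv:1002.0672.

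[GG] A. Yu. Garnaev, E. D. Gluskin. The widths of a Euclidean ball. *Dokl. Akad. Nauk SSSR* 277 (1984).

[GNN] T. Gagie, G. Navarro, Y. Nekrich. Fast and compact prefix codes. arXiv:0905.3107, 2009.

[Kas] B. S. Kashin. Diameters of some finite-dimensional sets and classes of smooth functions. *Izv. Akad. Nauk SSSR Ser. Mat.* 41 (1977).

[KV] W. Kong, G. Valiant. Spectrum estimation from samples. *Ann. Statist.* 45 (2017). arXiv:1602.00061.

[Meh] K. Mehlhorn. Nearly optimal binary search trees. *Acta Informatica* 5 (1975).

[MSV] N. Megow, C. Stein, J. Verschae. Distributionally robust search: the power of information and the limits of moments. arXiv:2611.04559, 2026.

[Sht] Yu. M. Shtarkov. Universal sequential coding of single messages. *Problems of Information Transmission* 23 (1987).
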